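\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Renitent lines modulo prime powers\\ and the stability of maximal arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cT}{{\mathcal T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wt}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PG}{PG}

\begin{document}
\maketitle

\begin{abstract}
Let $n=p^e$ be a divisor of $q$. We prove a stability theorem for multisets of $\PG(2,q)$ whose line intersection numbers are almost constant modulo $n$. If the distances of these numbers from $c+n\Z$ add up to at most $q\sqrt q/25$, then all of them can be made congruent to $c$ by changing the multiplicities of at most $\sqrt q/10$ points. The order of magnitude $q\sqrt q$ is best possible in general. As a consequence, every $(k,n)$-arc with $n\mid q$ and $k\geq (n-1)q+n-\sqrt q/25$ is contained in a maximal arc. Up to the constant, this extends Segre's embedding theorem from $n=2$ to all degrees dividing $q$; the earlier bounds of Sz\H onyi and of Weiner have $\sqrt[4]{q}$ in place of $\sqrt q$. We also prove the stability theorem in all dimensions, that is, for divisible codes.
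\end{abstract}

\section{Introduction}

Throughout the paper $q$ is a power of the prime $p$, and $n>1$ is a divisor of $q$. Many extremal point sets of $\PG(2,q)$ meet all lines in the same number of points modulo $n$. A hyperoval does so modulo $2$, a maximal arc modulo its degree, a unital or a Baer subplane modulo $\sqrt q$. If a few points of such a set are changed, then the congruence fails on a few pencils of lines. The stability problem asks for the converse: does a set for which the congruence almost holds differ in only a few points from a set for which it holds exactly?

For $n=p$ this is well understood. Sz\H onyi and Weiner \cite{even,kmodp} showed that for non-prime $q$ the answer is yes, as long as the number of exceptional lines stays below a bound of order $q\sqrt q$. Csajb\'ok, Sziklai and Weiner \cite{renitent} call the exceptional lines \emph{renitent}, and they proved that the renitent lines of a family of parallel classes lie on an algebraic envelope of small class. These proofs count the points of a line by a sum in $\F_q$, so they see the intersection numbers modulo $p$ only. As far as we know, there has been no comparable theorem for higher powers of $p$.

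The need for such a theorem is best seen on arcs. A \emph{$(k,n)$-arc} is a set of $k$ points with at most $n$ on each line. Barlotti \cite{Barlotti} observed that
\[k=(n-1)q+n-\varepsilon\quad\text{with}\quad \varepsilon\geq 0.\]
The arc is \emph{maximal} if $\varepsilon=0$, and then each line meets it in $0$ or $n$ points. For even $q$, maximal arcs exist for every $n\mid q$ \cite{Denniston}. For odd $q$ the situation is different.

\begin{result}[Ball, Blokhuis, Mazzocca \cite{BBM}]
\label{BBM}
If $q$ is odd and $1<n<q$, then $\PG(2,q)$ contains no maximal $(k,n)$-arc.
\end{result}

How small must $\varepsilon$ be to force the arc into a maximal arc? For $n=2$, Segre \cite{Segre} proved that $\varepsilon<\sqrt q+1$ is enough. For $n=q$, Bruen's bound on blocking sets \cite{Bruen} says that $\varepsilon<\sqrt q$ is enough. For general $n$, Ball and Blokhuis \cite{BB} proved the embedding for $\varepsilon\leq n/2$ (with slightly smaller constants when $q/n\leq 3$), and Hadnagy and Sz\H onyi \cite{HSz} improved the constant for large $q/n$. Bounds that grow with $q$ are due to Sz\H onyi \cite{SzT} for $n=p$ and to Weiner \cite{ZsW} for $n=p^e$. Both are of order $\sqrt[4]{q}$.

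In this paper we prove a stability theorem for every modulus $n$, and deduce the embedding for $\varepsilon$ up to order $\sqrt q$. It is not enough to count the renitent lines (see Example \ref{sharp}), so we give them weights. For an integer $a$, let $\|a\|$ be the distance from $a$ to the nearest multiple of $n$, and put
\[\wt a=\|a\|\,(n-\|a\|).\]
Thus $\wt a=a(n-a)$ for $0\leq a\leq n$. Since $x(n-x)$ is concave and increasing on $[0,n/2]$, we have
\begin{equation}
\label{basic}
\tfrac n2\|a\|\leq \wt a\leq n\|a\|,\qquad \wt{a\pm b}\leq \wt a+\wt b,\qquad \wt a\geq n-1\ \text{ if } n\nmid a.
\end{equation}
The multiplicity of a point $P$ in a multiset $\cT$ is denoted by $\cT(P)$, and points are always counted with multiplicity.

\begin{definition}
\label{def}
Let $\cT$ be a multiset of $\PG(2,q)$ and fix an integer $c$. The \emph{deviation} of a line $\ell$ is the residue of $|\ell\cap\cT|-c$ modulo $n$, and $\ell$ is \emph{renitent} if its deviation is not zero. The \emph{weight} of $\ell$ is $w(\ell)=\wt{|\ell\cap\cT|-c}$. The \emph{total weight} of $\cT$ is $W=\sum_\ell w(\ell)$.
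\end{definition}

Our main result is the following. Note that adding $n-1$ copies of a point has the same effect modulo $n$ as deleting one.

\medskip
\noindent
{\bf Theorem \ref{stab}}
\emph{If $\cT$ has total weight $W\leq nq\sqrt q/25$, then there is a multiset $\cC$ such that $\cT+\cC$ meets every line in $c$ modulo $n$ points, and
\[\frac{W}{q+1}\leq \sum_P\wt{\cC(P)}\leq \Big(1+\frac1{4\sqrt q}\Big)\frac{W}{q+1}.\]
It can be chosen with at most $\sqrt q/10$ distinct points, each of multiplicity less than $n$.}
\medskip

The total weight of a $(k,n)$-arc is exactly $k\varepsilon$, and this leads to the embedding theorem.

\medskip
\noindent
{\bf Theorem \ref{arcs}}
\emph{If $n\mid q$ and $k\geq (n-1)q+n-\sqrt q/25$, then every $(k,n)$-arc of $\PG(2,q)$ is contained in a unique maximal arc.}
\medskip

The constant $1/25$ has not been optimized, and for $n=p$ our theorem does not replace those of \cite{even,kmodp}, which use no weights and have better constants. The exponents of $q$ in the two theorems cannot be increased, see Examples \ref{sharp} and \ref{sharparcs}.

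The new tool is in Section \ref{sec:rank}. To each parallel class we attach a bilinear form whose rank is exactly the sum of the weights of its lines, and whose matrix depends polynomially on the slope. It takes over the role of the Hankel matrix of power sums in \cite[Section 3]{renitent}. In Section \ref{sec:stab} we prove the stability theorem, following the plan of \cite{even,kmodp}, and in Section \ref{sec:arcs} we apply it to arcs. In Section \ref{sec:dual} we dualize it and extend it to $\PG(N,q)$, which gives a stability theorem for divisible codes of any dimension.

\section{The rank of a parallel class}
\label{sec:rank}

Take a function $a\colon\F_q\to\{0,1,\ldots,n-1\}$. Later it will list the deviations of $q$ parallel lines. Put
\[\rho(a)=\sum_{t\in\F_q}\wt{a(t)},\qquad \lambda(a)=\sum_{t\in\F_q}\|a(t)\|,\]
and define
\[\sigma_a=\prod_{t\in\F_q}\Big(1+\frac{Z}{X-t}\Big)^{a(t)}\in\F_q(X)[Z]/(Z^n).\]
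Since $n$ is a power of $p$, we have $(1+Z/(X-t))^n=1$ in this ring. Hence the exponents matter only modulo $n$. For $g\in\F_q[X,Z]$, expand $g\sigma_a$ in descending powers of $X$, and let $L_a(g)$ be the coefficient of $X^{-1}Z^{n-1}$. For each $t$ with $a(t)\neq0$ consider the ideal
\[J_t=\big((X-t)^{a(t)},\,(X+Z-t)^{n-a(t)}\big)\]
of $\F_q[X,Z]$, and let $J$ be the intersection of these ideals.

\begin{lemma}
\label{rank}
The bilinear form $(g,g')\mapsto L_a(gg')$ on $\F_q[X,Z]$ has radical $J$ and rank $\rho(a)$.
\end{lemma}

\begin{proof}
The coefficient of $Z^{n-1}$ in $g\sigma_a$ is a rational function of $X$, whose finite poles are among the elements $t$ with $a(t)\ne0$. Denote its residue at $X=t$ by $L_{a,t}(g)$. By partial fractions, $L_a=\sum_t L_{a,t}$.

Fix $t$ with $b:=a(t)\neq 0$, and use the variables $x=X-t$ and $y=x+Z$. Then $\sigma_a=u\,y^b/x^b$, where $u$ is represented by a power series in $x$ and $y$ with constant term $1$. Hence $L_{a,t}(g)=\Lambda(ug)$, where $\Lambda(g)$ is the coefficient of $x^{-1}Z^{n-1}$ in $g\,(x+Z)^b/x^b$. We have
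\[\Lambda(x^iy^j)=\begin{cases}\binom{j+b}{n-1}&\text{if } i+j=n-2,\\ 0&\text{otherwise.}\end{cases}\]
By Lucas' theorem, the binomial coefficient vanishes modulo $p$ unless $j+b\equiv n-1\pmod n$. As $j+b\leq 2n-3$, this means $j+b=n-1$. So $\Lambda(g)$ is simply the coefficient of $x^{b-1}y^{n-b-1}$ in $g$.

It follows that $\Lambda$ vanishes on $J_t=(x^b,y^{n-b})$, and that $\Lambda(gg')$ is a non-degenerate form on the algebra $\F_q[x,y]/J_t$. This algebra has dimension $b(n-b)=\wt b$. The image of $u$ in it is a unit, so the same statements hold for $L_{a,t}$. Finally, the ideals $J_t$ are pairwise comaximal. By the Chinese remainder theorem, the form induced on $\F_q[X,Z]/J$ is the orthogonal sum of these non-degenerate forms.
\end{proof}

Next we find a basis of $\F_q[X,Z]/J$ consisting of monomials of small degree.

\begin{lemma}
\label{basis}
Put $\rho=\rho(a)$ and $\lambda=\lambda(a)$, and assume $\rho>0$. There are monomials $g_1,\ldots,g_\rho$ in $X$ and $Z$ such that the matrix $(L_a(g_ig_j))$ is non-singular and
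\[2\sum_{i=1}^{\rho}\deg g_i\leq \rho(\lambda-1)+\rho(n-2).\]
\end{lemma}

\begin{proof}
In the notation of the previous proof, $J_t$ contains every monomial of degree $n-1$ in $x$ and $y$. So it contains $(y-x)^{n-1}$, and thus $Z^{n-1}\in J$. The polynomial
\[\prod_{a(t)\leq n/2}(X-t)^{a(t)}\prod_{a(t)>n/2}(X+Z-t)^{n-a(t)}\]
also lies in $J$. In the lexicographic order with $X>Z$, its leading monomial is $X^\lambda$.

The monomials which are not leading monomials of elements of $J$ form a basis of $\F_q[X,Z]/J$, see \cite[Chapter 5, \S3]{CLO}. By Lemma \ref{rank} there are $\rho$ of them, say $g_1,\ldots,g_\rho$, and the matrix $(L_a(g_ig_j))$ is non-singular. This set of monomials is closed under taking divisors, and each of its members $X^iZ^j$ has $i\leq\lambda-1$ and $j\leq n-2$. For fixed $j$, the exponents $i$ that occur form an initial segment of $\{0,\ldots,\lambda-1\}$. So the average of $i$ over the basis is at most $(\lambda-1)/2$. In the same way, the average of $j$ is at most $(n-2)/2$.
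\end{proof}

Now let $\cT$ and $c$ be as in Definition \ref{def}. Choose a line at infinity and affine coordinates. For $d,t\in\F_q$, let $a_d(t)\in\{0,\ldots,n-1\}$ be the deviation of the line with slope $d$ through the point $(0,t)$. Put $\rho_d=\rho(a_d)$ and $\lambda_d=\lambda(a_d)$, and write $\alpha^+=\max\{\alpha,0\}$.

The next theorem is an analogue of \cite[Corollary 3.5]{renitent} modulo $n$. The idea of reading a drop in rank as a multiple root of a determinant comes from \cite{SzT,ZsW}. The points at infinity are handled by interpolation, as in \cite[Section 4]{renitent}.

\begin{theorem}
\label{directions}
For every $r\in\F_q$,
\[\sum_{d\in\F_q}(\rho_r-\rho_d)^+\leq\rho_r(\lambda_r-1).\]
\end{theorem}

\begin{proof}
We may assume $\rho_r>0$. List the affine points of $\cT$, with multiplicity, as $(u_i,v_i)$, $1\leq i\leq s$. Let $m_d\in\{0,\ldots,n-1\}$ be congruent modulo $n$ to $\cT((d))-c$, where $(d)$ is the point at infinity of the lines with slope $d$. Then
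\[a_d(t)\equiv m_d+|\{i: v_i-u_id=t\}|\pmod n.\]
Since $Z^q=0$ modulo $Z^n$, we have
\[\prod_{t\in\F_q}\Big(1+\frac Z{X-t}\Big)=\frac{(X+Z)^q-(X+Z)}{X^q-X}=1-\frac{Z}{X^q-X}.\]
Put $b_0=1$. For $1\leq j<n$, let $b_j\in\F_q[D]$ be the polynomial of degree at most $q-1$ with $b_j(d)=\binom{m_d}{j}$ for all $d\in\F_q$. Define, modulo $Z^n$,
\[\sigma(D)=\prod_{i=1}^s\Big(1+\frac{Z}{X+u_iD-v_i}\Big)\cdot\sum_{j=0}^{n-1}b_j(D)\Big(\frac{-Z}{X^q-X}\Big)^j.\]
Then $\sigma(d)=\sigma_{a_d}$ for every $d\in\F_q$.

Expand $\sigma(D)$ in descending powers of $X$. The coefficients are polynomials in $Z$ and $D$, and every term has total degree at most $0$ in $X,Z,D$. Indeed, this is clear for the first $s$ factors, and it holds for the last one because $q-1+j-qj\leq0$ for $j\geq1$.

Apply Lemma \ref{basis} to $a_r$, and let $A(D)$ be the $\rho_r\times\rho_r$ matrix whose $(i,j)$ entry is the coefficient of $X^{-1}Z^{n-1}$ in $g_ig_j\sigma(D)$. This entry is a polynomial in $D$ of degree at most $\deg g_i+\deg g_j-(n-2)$, and it is zero if that number is negative. Hence
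\[\deg\det A(D)\leq 2\sum_i\deg g_i-\rho_r(n-2)\leq\rho_r(\lambda_r-1).\]
For $d\in\F_q$ we have $A(d)=(L_{a_d}(g_ig_j))$. So $\det A(r)\neq0$, and $A(d)$ has rank at most $\rho_d$ by Lemma \ref{rank}. If $\rho_d<\rho_r$, then row operations over $\F_q$ make $\rho_r-\rho_d$ rows of $A(D)$ divisible by $D-d$. Thus $d$ is a root of the non-zero polynomial $\det A(D)$ of multiplicity at least $\rho_r-\rho_d$, and the theorem follows.
\end{proof}

For a point $P$ of $\PG(2,q)$ put
\[\rho(P)=\sum_{\ell\ni P}w(\ell),\qquad \lambda(P)=\sum_{\ell\ni P}\big\|\,|\ell\cap\cT|-c\,\big\|.\]

\begin{corollary}
\label{index}
If at least one line through $P$ is not renitent, then
\[\rho(P)\,\big(q+1-\lambda(P)\big)\leq W.\]
\end{corollary}

\begin{proof}
Take such a line as the line at infinity, with coordinates in which $P=(r)$ for some $r\in\F_q$. Then $\rho_r=\rho(P)$, $\lambda_r=\lambda(P)$ and $\sum_d\rho_d\leq W$. Theorem \ref{directions} gives $q\rho(P)-W\leq\rho(P)(\lambda(P)-1)$.
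\end{proof}

\section{The stability theorem}
\label{sec:stab}

In this section we write $W=nq\delta$. We will use the counting identities
\begin{equation}
\label{counts}
\sum_{P\in\ell}\rho(P)=W+q\,w(\ell),\qquad \sum_P\rho(P)=(q+1)W,\qquad \sum_P\rho(P)^2=W^2+q\sum_\ell w(\ell)^2.
\end{equation}
First we show that the weight through a point is either small or large; compare \cite[Theorem 4.2]{renitent}. This holds even when $\delta$ is linear in $q$.

\begin{lemma}
\label{dichotomy}
If $\delta\leq q/16$, then every point $P$ is of exactly one of the following two types.
\begin{enumerate}[\rm(i)]
\item $P$ is \emph{light}: $\lambda(P)<0.15q$, $\ \rho(P)\leq1.18n\delta$ and $(q+1)\rho(P)\leq W+3n\delta^2$.
\item $P$ is \emph{heavy}: $\lambda(P)>0.85q$ and $\rho(P)\geq0.42nq$.
\end{enumerate}
In particular, if there is a heavy point, then $\delta\geq0.42$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(P)$ and $\rho=\rho(P)$, so that $\rho\geq n\lambda/2$ by \eqref{basic}. If $\lambda>0.85q$, then (ii) holds. Otherwise some line through $P$ is not renitent, and Corollary \ref{index} gives $\lambda(q-\lambda)\leq2q\delta\leq q^2/8$. As $0.15\cdot0.85>1/8$, we get $\lambda<0.15q$. Using Corollary \ref{index} again, we obtain $\rho\leq W/(0.85q)\leq1.18n\delta$, hence $\lambda\leq2.36\delta$, and finally $(q+1)\rho\leq W+\lambda\rho\leq W+3n\delta^2$. The last assertion follows from $W\geq\rho$.
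\end{proof}

The lines through a heavy point have almost equal weights.

\begin{lemma}
\label{flat}
Assume $\delta\leq q/16$. Let $P$ be a heavy point and put $\bar w=\rho(P)/(q+1)$. Then
\[\sum_{\ell\ni P}(\bar w-w(\ell))^+=\sum_{\ell\ni P}(w(\ell)-\bar w)^+\leq10n\delta^2.\]
\end{lemma}

\begin{proof}
The two sums are equal because $\bar w$ is the average weight of the lines through $P$. Note that $\delta\geq0.42$, and hence $q\geq7$.

By \eqref{counts}, every line $\ell$ contains a point $Q$ with $\rho(Q)-w(\ell)\leq W/(q+1)\leq n\delta$. For this point $\lambda(Q)\leq n/2+2\delta\leq 5q/8$, so $Q$ is light. Therefore $w(\ell)\leq1.18n\delta$ for all lines, and \eqref{counts} yields
\[\sum_Q\Big(\rho(Q)-\frac W{q+1}\Big)^2\leq q\sum_\ell w(\ell)^2\leq1.18\,n^2q^2\delta^2.\]
If $Q$ is heavy, then $W/(q+1)\leq nq/16\leq0.15\rho(Q)$. So the term of $Q$ on the left is at least $0.85^2\rho(Q)^2\geq0.3nq\,\rho(Q)$. It follows that
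\begin{equation}
\label{heavysum}
\sum_{Q\text{ heavy}}\rho(Q)\leq4nq\delta^2.
\end{equation}

For a line $\ell$ through $P$, let $I(\ell)$ be the sum of $\rho(Q)$ over the heavy points $Q\neq P$ of $\ell$. The light points of $\ell$ contribute at most $W+3n\delta^2$ to the first sum in \eqref{counts}. Hence $q\,w(\ell)\leq\rho(P)+I(\ell)+3n\delta^2$, and so
\[(w(\ell)-\bar w)^+\leq\frac{\rho(P)}{q(q+1)}+\frac{I(\ell)}q+\frac{3n\delta^2}q.\]
Sum over the $q+1$ lines through $P$, and use $\rho(P)\leq W$ and \eqref{heavysum}. The result is at most
\[n\delta+4n\delta^2+\tfrac{24}7n\delta^2\leq10n\delta^2.\qedhere\]
\end{proof}

\begin{lemma}
\label{step}
If $0<\delta\leq\sqrt q/25$, then there is a heavy point $P$. Moreover, the multiplicity of $P$ can be changed so that $P$ becomes light and the total weight does not increase.
\end{lemma}

\begin{proof}
Take a renitent line $\ell$. If all points were light, then \eqref{counts} would give $q\,w(\ell)\leq3n\delta^2<nq/2$, contrary to $w(\ell)\geq n-1$. So there is a heavy point $P$. In particular $\delta\geq0.42$ and $\sqrt q\geq10.5$.

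Changing the multiplicity of $P$ changes $W$ and $\rho(P)$ by the same amount. Choose the multiplicity that minimizes $\rho(P)$. The total weight does not increase, so we may keep the notation $\cT$, $W$, $\delta$ for the new multiset. Suppose that $P$ is still heavy. Averaging over the $n$ possible residues of its multiplicity, we get
\[\bar w=\frac{\rho(P)}{q+1}\leq\frac1n\sum_{a=0}^{n-1}a(n-a)=\frac{n^2-1}6.\]

Call a line $\ell$ through $P$ \emph{good} if $|w(\ell)-\bar w|<n/4$. By Lemma \ref{flat}, at most $80\delta^2<q/5$ lines through $P$ are not good. Let $a$ and $b$ be the deviations of two good lines, and suppose that $\|a\|<\|b\|$. Then
\[(n-2\|b\|)^2=n^2-4\wt b>\frac{n^2+2}3-n\geq\Big(\frac n2-1\Big)^2,\]
and hence
\[\wt b-\wt a=(\|b\|-\|a\|)(n-\|a\|-\|b\|)\geq n-2\|b\|+1>\frac n2.\]
This is impossible for two good lines. So the good lines have the same deviation up to sign, and at least $2(q+1)/5$ of them have the same deviation, say $a$.

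Let $\cT'$ be obtained from $\cT$ by changing the multiplicity of $P$ by $-a$ modulo $n$. We use primes for the quantities belonging to $\cT'$. By \eqref{basic},
\[W'-W\leq(q+1)\wt a\leq\rho(P)+(q+1)n/4\leq2\rho(P)\leq2W,\]
so $\delta'\leq3\delta\leq q/16$. By minimality $\rho'(P)\geq\rho(P)\geq0.42nq$, so $P$ is heavy for $\cT'$. At least $2(q+1)/5$ lines through $P$ have weight $0$ for $\cT'$. Lemma \ref{flat}, applied to $\cT'$, gives
\[0.168nq\leq\tfrac25\rho'(P)\leq10n\delta'^2\leq90n\delta^2\leq0.144nq,\]
a contradiction.
\end{proof}

\begin{theorem}
\label{stab}
If $\cT$ has total weight $W\leq nq\sqrt q/25$, then there is a multiset $\cC$ such that $\cT+\cC$ meets every line in $c$ modulo $n$ points, and
\[\frac{W}{q+1}\leq \sum_P\wt{\cC(P)}\leq \Big(1+\frac1{4\sqrt q}\Big)\frac{W}{q+1}.\]
It can be chosen with at most $\sqrt q/10$ distinct points, each of multiplicity less than $n$.
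\end{theorem}

\begin{proof}
We may assume $W>0$. Let $\delta=W/(nq)$ refer to the original multiset. As above $\sqrt q\geq10.5$, so $\delta\leq q/250$. Apply Lemma \ref{step} repeatedly, as long as the total weight is positive.

Consider one step, in which $\mu$ copies of a point $P$ are added. Let $\rho_0$ and $\rho_1$ be the values of $\rho(P)$ before and after the step. Then $\rho_0\geq0.42nq$ and $\rho_1\leq1.18n\delta$, so the total weight drops by $\rho_0-\rho_1\geq0.41nq$. Hence it reaches $0$ after at most $\delta/0.41\leq\sqrt q/10$ steps. The step changes the deviation of each line through $P$ by $\mu$, so \eqref{basic} gives
\[(q+1)\wt\mu\leq\rho_0+\rho_1\leq\Big(1+\frac{6\delta}q\Big)(\rho_0-\rho_1)\leq\Big(1+\frac1{4\sqrt q}\Big)(\rho_0-\rho_1).\]
Let $\cC$ consist of all the added points, with multiplicities reduced modulo $n$. The drops $\rho_0-\rho_1$ add up to $W$, which proves the upper bound. For the lower bound, sum the inequality $w(\ell)\leq\sum_{P\in\ell}\wt{\cC(P)}$ over all lines.
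\end{proof}

By \eqref{basic}, the hypothesis holds whenever the distances of the intersection numbers from $c+n\Z$ add up to at most $q\sqrt q/25$. The next example shows that $1/25$ cannot be replaced by $2$ in Theorem \ref{stab}.

\begin{example}
\label{sharp}
Let $q$ be a square.
\begin{enumerate}[\rm(a)]
\item Let $n>\sqrt q$ and $c=1$, and let $\cT$ be a Baer subplane. There are only $q+\sqrt q+1$ renitent lines, each of weight $\sqrt q(n-\sqrt q)$.
\item Let $n=p$ and $c=0$. By \cite{BBW}, the characteristic vector of a Hermitian curve is an $\F_p$-linear combination of lines. Dually, there is a multiset $\cT$ which meets the $q\sqrt q+1$ tangents of a Hermitian curve in $1$ modulo $p$ points and all other lines in $0$ modulo $p$ points.
\end{enumerate}
In both cases $0<W<2nq\sqrt q$, and no point is on more than $\sqrt q+1$ renitent lines. If a correcting multiset $\cC$ has $t$ points whose multiplicity is not divisible by $n$, then each of them is on at least $q+2-t$ renitent lines. So $t\geq q+1-\sqrt q$.
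\end{example}

\section{\texorpdfstring{Embedding $(k,n)$-arcs in maximal arcs}{Embedding (k,n)-arcs in maximal arcs}}
\label{sec:arcs}

For arcs, the bound on $\cC$ in Theorem \ref{stab} is precise enough to show that no point has to be deleted or repeated.

\begin{theorem}
\label{arcs}
If $n\mid q$ and $k\geq (n-1)q+n-\sqrt q/25$, then every $(k,n)$-arc of $\PG(2,q)$ is contained in a unique maximal arc.
\end{theorem}

\begin{proof}
Let $\cK$ be the arc and write $k=(n-1)q+n-\varepsilon$. We may assume $1\leq\varepsilon\leq\sqrt q/25$. Counting the points of $\cK$ on the lines through a point $P$, we get
\begin{equation}
\label{pencil}
\sum_{\ell\ni P}\big(n-|\ell\cap\cK|\big)=\begin{cases}\varepsilon&\text{if }P\in\cK,\\ q+\varepsilon&\text{if }P\notin\cK,\end{cases}
\end{equation}
where all the terms are non-negative. Put $c=0$. Then $w(\ell)=|\ell\cap\cK|\,(n-|\ell\cap\cK|)$. Summing \eqref{pencil} over $P\in\cK$ gives
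\[W=k\varepsilon\leq(n-1)(q+1)\varepsilon\leq nq\varepsilon.\]
So Theorem \ref{stab} applies. It provides a multiset $\cC$, with multiplicities less than $n$, such that $\cK+\cC$ meets every line in $0$ modulo $n$ points and
\[\sum_P\wt{\cC(P)}\leq\Big(1+\frac1{4\sqrt q}\Big)(n-1)\varepsilon<(n-1)(\varepsilon+1).\]
By \eqref{basic}, $\cC$ has at most $\varepsilon$ distinct points.

Let $P$ be one of them. At least $q+2-\varepsilon$ lines through $P$ contain no other point of $\cC$, and each of these lines has $n-|\ell\cap\cK|=\cC(P)$. Since $q+2-\varepsilon>\varepsilon$ and $2(q+2-\varepsilon)>q+\varepsilon$, it follows from \eqref{pencil} that $P\notin\cK$ and $\cC(P)=1$.

Thus $\cK'=\cK+\cC$ is a set of at most $(n-1)(q+1)+1$ points, and every line meeting $\cK'$ contains at least $n$ of them. Counting the points of $\cK'$ on the lines through any one of its points, we see that each such line contains exactly $n$. So $\cK'$ is a maximal arc.

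Suppose that two different maximal arcs contain $\cK$. Their symmetric difference has at most $2\varepsilon\leq q$ points, so some line meets it in exactly one point. This is impossible, since both arcs meet that line in $0$ modulo $n$ points.
\end{proof}

Together with Result \ref{BBM}, this gives an upper bound in planes of odd order.

\begin{corollary}
\label{odd}
If $q$ is odd, $n\mid q$ and $1<n<q$, then every $(k,n)$-arc of $\PG(2,q)$ satisfies
\[k<(n-1)q+n-\sqrt q/25.\]
\end{corollary}

\begin{example}
\label{sharparcs}
Let $q>4$ be a square. If $q$ is even, then there are complete $(q-\sqrt q+1,2)$-arcs \cite{BSz}; for them $\varepsilon=\sqrt q+1$. The complement of a Baer subplane is a $(q^2-\sqrt q,q)$-arc with $\varepsilon=\sqrt q$. It is not contained in a maximal arc, because the subplane contains no line.
\end{example}

\begin{remark}
Hence $\sqrt q$ is the right order for a bound that is valid for all $n$. We do not claim that it is the right order for an individual degree $2<n<q$. Indeed, when $n$ is much larger than $\sqrt q$, the bound of \cite{BB} is the stronger one.
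\end{remark}

\section{\texorpdfstring{Codewords of $\PG(N,q)$ and divisible codes}{Codewords of PG(N,q) and divisible codes}}
\label{sec:dual}

In this section we pass to higher dimensions. We write $\chi_S$ for the characteristic function of a point set $S$, and $\theta_i=(q^{i+1}-1)/(q-1)$.

\begin{definition}
Let $C_n(N,q)$ be the code over $\Z/n\Z$ generated by the characteristic functions of the hyperplanes of $\PG(N,q)$.
\end{definition}

The constant functions are codewords, because the $q+1$ hyperplanes of a pencil add up to $1$ modulo $n$. Hence the restriction of a codeword to a plane lies in $C_n(2,q)$. The deviations of the hyperplanes with respect to a multiset form a codeword of the dual space, and every codeword arises in this way. So Theorem \ref{stab} has the following dual form.

\begin{theorem}
\label{stabdual}
If $f\in C_n(2,q)$ and $W=\sum_x\wt{f(x)}\leq nq\sqrt q/25$, then $f=\sum_i\mu_i\chi_{\ell_i}$ for at most $\sqrt q/10$ distinct lines $\ell_i$, where $\sum_i\wt{\mu_i}\leq\big(1+\frac1{4\sqrt q}\big)\frac{W}{q+1}$.
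\end{theorem}

For $n=p$ and the Hamming weight, results on codewords of the plane were carried over to $\PG(N,q)$ by means of plane sections in \cite{ADSW}. We do the same with the next lemma.

\begin{lemma}
\label{glue}
Let $N\geq2$, and let $t\leq\sqrt q/10$ be a non-negative integer. Suppose that the restriction of $f\colon\PG(N,q)\to\Z/n\Z$ to each plane is a constant plus a linear combination of at most $t$ lines. Then $f$ is a constant plus a linear combination of at most $t$ hyperplanes.
\end{lemma}

\begin{proof}
We may assume $t\geq1$. We use induction on $N$, so let $N\geq3$. On every proper subspace $S$ of positive dimension, $f$ is a constant plus a combination of at most $t$ hyperplanes of $S$. This representation is unique, since $2t$ hyperplanes of $S$ cover neither $S$ nor a further hyperplane of $S$. We call the constant the \emph{base value} of $S$, and the hyperplanes with non-zero coefficient the \emph{components} of $S$.

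Choose a hyperplane $\Pi$ with the largest possible number $s$ of components. If $s=0$, then $f$ is constant, so let $s\geq1$. Write $f|_\Pi=b+\sum_{i=1}^s\mu_i\chi_{\Pi_i}$. Since $s+\binom s2(q+1)<\theta_2$, there is a hyperplane $U$ of $\Pi$ which is different from each $\Pi_i$ and contains no $\Pi_i\cap\Pi_j$ with $i\neq j$. Then $U$ has the $s$ distinct components $U_i=U\cap\Pi_i$. Let $\Pi'$ be any of the $q+1$ hyperplanes through $U$. By uniqueness and the maximality of $s$,
\[f|_{\Pi'}=b+\sum_{i=1}^s\mu_i\chi_{\Pi_i'},\qquad\text{where }\ \Pi_i'\cap U=U_i.\]
Fix a point $z\in U$ lying in no $U_i$.

We claim that for each $i$ there is a hyperplane $\Sigma_i$ with $\Sigma_i\cap U=U_i$, such that $\Sigma_i\cap\Pi'=\Pi_i'$ for all but at most $s$ of the hyperplanes $\Pi'$. Choose a plane $\pi$ with $\pi\cap U=\{z\}$ uniformly at random. For each $\Pi'$, the line $\pi\cap\Pi'$ meets $\Pi_i'$ in one point, and this point is uniformly distributed in $\Pi_i'\setminus U$. It lies on another component of $\Pi'$ with probability at most $s/q$. So we can fix $\pi$ such that $f$ takes the value $b+\mu_i$ at more than $q/2$ of these $q+1$ points.

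The base value of $\pi$ is $b$, because $f=b$ at no fewer than $(q+1)(q-s)>t(q+1)$ points of $\pi$. Hence some component $m$ of $\pi$ contains more than $q/(2t)>s$ of the points just found. The line $m$ does not pass through $z$, so $\Sigma_i=\langle U_i,m\rangle$ is a hyperplane with $\Sigma_i\cap U=U_i$. Moreover, $\Sigma_i\cap\Pi'=\Pi_i'$ for more than $s$ of the hyperplanes $\Pi'$.

Now compute the base value of $\Sigma_i\cap\Pi'$ in two ways. Inside $\Pi'$, we see that it is $b+\mu_i$ if $\Sigma_i\cap\Pi'=\Pi_i'$, and $b$ otherwise. Inside $\Sigma_i$, we see that it equals the base value of $\Sigma_i$, unless $\Sigma_i\cap\Pi'$ is one of the at most $s$ components of $\Sigma_i$. So the base value of $\Sigma_i$ is $b+\mu_i$, and the claim follows.

The function $g=f-b-\sum_i\mu_i\chi_{\Sigma_i}$ vanishes on all but at most $s^2$ of the hyperplanes $\Pi'$, and in particular on $U$. Suppose that $g(x)\neq0$. Take a plane $\pi$ through $x$ with $\pi\cap U=\{z\}$. The function $g$ is non-zero at no more than $2s$ points of each line of $\pi$ through $z$, and at no more than $s^2$ points of every other line of $\pi$. On the other hand, $g|_\pi$ is not zero, and it is a constant plus a combination of at most $2t$ lines. So it is non-zero at $q+1-2t$ or more points of some line. This contradicts $q\geq100t^2$. Hence $g=0$.
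\end{proof}

\begin{theorem}
\label{space}
Let $N\geq2$ and $f\in C_n(N,q)$. Write the average of $\wt{f(x)}$ over all points as $n\delta/(q+1)$. If $\delta\leq\sqrt q/200$, then $f$ is a linear combination of at most $3\delta$ hyperplanes.
\end{theorem}

\begin{proof}
For a point set $S$ put $w(S)=\sum_{x\in S}\wt{f(x)}$. The whole space has weight $W=n\delta\theta_N/(q+1)$. Note that $W\leq n\delta\theta_{N-1}\leq n\delta(q+1)\theta_{N-2}$.

A hyperplane meets each line in $1$ modulo $n$ points, so $f$ has the same sum on all lines. By averaging, some line $\ell_0$ has $w(\ell_0)\leq n\delta$. Also, every point $x$ is on a line $\ell$ with $w(\ell\setminus\{x\})\leq W/\theta_{N-1}\leq n\delta$. Comparing the sums of $f$ on $\ell_0$ and $\ell$ and using \eqref{basic}, we get $\wt{f(x)}\leq2n\delta$ for all $x$.

Now let $\ell$ be any line. One of the $\theta_{N-2}$ planes $\pi$ through $\ell$ has $w(\pi\setminus\ell)\leq(q+1)n\delta$. Then $w(\pi)\leq3(q+1)n\delta\leq nq\sqrt q/25$. By Theorem \ref{stabdual}, $f|_\pi=\sum_i\mu_i\chi_{\ell_i}$ with $\sum_i\wt{\mu_i}\leq4n\delta$. If $b_\ell$ is the (possibly zero) coefficient of $\ell$ in this sum, then
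\[\sum_{x\in\ell}\wt{f(x)-b_\ell}\leq4n\delta,\qquad\text{and hence}\qquad\sum_{x,y\in\ell}\wt{f(x)-f(y)}\leq8nq\delta.\]

Sum the last inequality over the lines of an arbitrary plane $\pi$. We find a point $y\in\pi$ with
\[\sum_{x\in\pi}\wt{f(x)-f(y)}\leq8nq\delta\leq nq\sqrt q/25.\]
By Theorem \ref{stabdual}, $f|_\pi-f(y)$ is a combination of at most $\sqrt q/10$ lines. Lemma \ref{glue} now gives $f=b+\sum_{i=1}^t\mu_i\chi_{H_i}$, with $t\leq\sqrt q/10$ distinct hyperplanes $H_i$ and non-zero coefficients $\mu_i$.

These hyperplanes cover less than half of the space. If $b\neq0$, then the average of $\wt{f(x)}$ is at least $n/4$, which is not the case. So $b=0$. Each $H_i$ has at least $(1-t/q)\theta_{N-1}\geq0.9\,\theta_{N-1}$ points lying on no other $H_j$. Therefore $0.9\,\theta_{N-1}\cdot tn/2\leq W\leq n\delta\theta_{N-1}$, and $t\leq3\delta$.
\end{proof}

A linear code over $\F_q$ is \emph{$n$-divisible} if all its Hamming weights are multiples of $n$, see \cite{Ward}. Theorem \ref{space} shows that this property is stable, with bounds that depend neither on the length nor on the dimension.

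\begin{corollary}
\label{divisible}
Take a linear code of dimension at least $3$ over $\F_q$, and let $n\mid q$. Let $\eta$ be the average, over the non-zero codewords, of the distance from the Hamming weight to the nearest multiple of $n$. If $\eta\leq1/(300\sqrt q)$, then the code can be made $n$-divisible by appending at most $3(q+1)\eta$ different columns to a generator matrix, each of them fewer than $n$ times.
\end{corollary}

\begin{proof}
The non-zero columns of a generator matrix form a multiset $\cT$ of $\PG(N,q)$, and the weights of the non-zero codewords are the numbers $|\cT|-|H\cap\cT|$, where $H$ is a hyperplane. Apply Theorem \ref{space} in the dual space to $f(H)=|\cT|-|H\cap\cT|$. By \eqref{basic}, $\delta\leq(q+1)\eta\leq\sqrt q/200$. We obtain a multiset $\cC$ with at most $3(q+1)\eta$ distinct points, each of multiplicity less than $n$, such that $\cT+\cC$ meets every hyperplane in $|\cT|$ modulo $n$ points. Summing over a pencil of hyperplanes shows that $|\cT+\cC|\equiv|\cT|\pmod n$. So the code defined by $\cT+\cC$ is $n$-divisible.
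\end{proof}

\end{document}
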